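\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,times,fullpage,mdframed}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\emm{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\Ex{\mathbb{E}}
\renewcommand\Pr{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cH{\mathcal{H}}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title{Subcritical Percolation and MCMC Sampling from the Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sampling from the ferromagnetic $q$-state Potts model on the random $d$-regular graph, which passes from a disordered to an ordered phase at an inverse temperature $\beta_c$. Galanis, Goldberg and Smolarova gave an MCMC algorithm that reaches any error $\eps\geq\emm^{-\Omega(n)}$ in $O(n\log n\log\frac1\eps)$ steps, for all $q,d\geq3$ when $\beta<\beta_c$ and for $q\geq(5d)^5$ when $\beta>\beta_c$. Their proof uses planting to establish spatial mixing within each phase.

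We give a short and elementary proof that treats both phases at once. The main observation is that each phase, even the ordered one, arises by colouring the clusters of a \emph{subcritical} percolation, reweighted only through its cycles. We sample the reweighting with a birth-and-death chain that contracts under the obvious coupling. The randomness of the graph enters only through two first moment bounds. The resulting algorithm runs in time $O(n\log\frac n\eps)$ for all integers $q,d\geq3$ and all $\beta\neq\beta_c$.
\end{abstract}

\maketitle

\section{Introduction}
The ferromagnetic Potts model is a random colouring of a graph in which neighbours tend to agree. Given $G=(V,E)$, an integer $q\geq3$ and a real $\beta>0$, it gives $\sigma\in[q]^V$ the probability $\mu_G(\sigma)=\emm^{\beta\mon(\sigma)}/Z_G$. Here $\mon(\sigma)$ counts the monochromatic edges and $Z_G$ is the partition function.

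On graphs of maximum degree $d$, sampling from $\mu_G$ is \#BIS-hard once $\beta$ exceeds
\[\beta_c=\ln\frac{q-2}{(q-1)^{1-2/d}-1},\]
see \cite{GSVY}. This threshold comes from the uniformly random $d$-regular graph $\mathbb{G}=\mathbb{G}_{n,d}$ on $[n]$. There, a typical colouring is balanced (``disordered'') below $\beta_c$ and has a dominant colour (``ordered'') above $\beta_c$. Both kinds of colouring are locally stable in a window around $\beta_c$, and this makes the standard Markov chains exponentially slow from worst-case starts \cite{Coja}. We write ``whp'' for ``with probability tending to $1$ as $n\to\infty$ with $dn$ even''.

Efficient sampling on $\mathbb{G}$ is nevertheless possible. Helmuth, Jenssen and Perkins \cite{HJP} achieved it at all temperatures for $d\geq5$ and $q$ large in terms of $d$, using polymer models; see also \cite{Carlson,GGSrc}. Blanca and Gheissari \cite{BG} handled all $q,d$ below the window, using the random-cluster dynamics. Galanis, Goldberg and Smolarova \cite[Theorems 1.1 and 1.2]{GGS} then showed that whp there is an MCMC algorithm that reaches any error $\eps\geq\emm^{-\Omega(n)}$ in $O(n\log n\log\frac1\eps)$ steps, provided that $\beta<\beta_c$, or that $\beta>\beta_c$ and $q\geq(5d)^5$. Their proof passes to a planted model, which rests on second moments and small subgraph conditioning. It then proves weak spatial mixing, by shattering in one phase and by giant-component estimates in the other, and concludes with log-Sobolev inequalities on trees.

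More recently, Galanis and \v{S}tefankovi\v{c} \cite{GS} covered all real $q>2$ and all $\beta$, using double planting, weak Poincar\'e inequalities and simulated annealing. They obtain inverse-polynomial error within a phase in $n^{3/2+o(1)}$ steps, so their result does not imply the bounds of \cite{GGS}.

\subsection{Results}
We prove both theorems of \cite{GGS} by one argument that needs none of these tools. The argument also removes the restriction on $q$ and improves the running time.

\begin{theorem}\label{thm:main}
Let $d,q\geq3$ be integers and let $\beta>0$ with $\beta\neq\beta_c$. There are a constant $c>0$ and an MCMC algorithm such that the following holds whp over $\mathbb{G}=\mathbb{G}_{n,d}$.

Given $\mathbb{G}$ and any $\eps\in[\emm^{-cn},\frac12]$, the algorithm runs for $O(n\log\frac n\eps)$ steps and returns a colouring whose law $\hat\mu$ satisfies $\|\hat\mu-\mu_{\mathbb{G}}\|_{\mathrm{TV}}\leq\eps$.
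\end{theorem}

The total running time is also $O(n\log\frac n\eps)$, when arithmetic operations and uniform random numbers have unit cost. Beyond textbook facts, the proof is self-contained.

\subsection{Proof outline}
Let $\alpha$ be the vector of colour frequencies in a dominant phase (Section~\ref{sec:prelim}). Since the graph is regular, the Potts weight is proportional to $\prod_v\alpha_{\sigma_v}\prod_{uv}K(\sigma_u,\sigma_v)$, where $K(i,j)\alpha_j$ is a stochastic matrix. This matrix is a mixture of three moves: draw a fresh colour from $\alpha$, remember only whether the colour is the dominant one, or keep the colour. Call an edge open if it makes one of the last two moves. A short calculation shows that an edge is open with probability less than $\frac1{d-1}$, \emph{in both phases}. On a tree we could therefore sample by running a subcritical percolation and colouring its clusters independently.

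On a graph with cycles the percolation has to be reweighted. In Section~\ref{sec:rep} we show that this amounts to forcing open a random subgraph without leaves, whose components we call polymers. Small subgraphs of $\mathbb{G}$ have few vertices of degree above two, so a small polymer consists mostly of long paths. By subcriticality, long paths have tiny total weight. Hence a chain that adds and removes small polymers mixes rapidly (Section~\ref{sec:mixing}). In Section~\ref{sec:trunc} we count the closed edges in two ways to show that forbidding large polymers selects precisely the phase $\alpha$.

\subsection{Further Discussion}
Our chain is not the random-cluster dynamics. We do not reprove the statements in \cite{GGS,GS} about that particular chain, and we do not treat $\beta=\beta_c$ or non-integer $q$.

Several ingredients have earlier sources. Writing the weight in terms of $\alpha$ and $K$ is the reparametrisation of \cite{WJW}, recently used for annealing on random regular graphs in \cite{GSZ}. Colouring percolation clusters independently is the divide-and-colour construction \cite{Hag}. The sum over leafless subgraphs is the loop series of Chertkov and Chernyak \cite{CC}. Its positivity was studied for attractive two-spin models in \cite{SWW}, and the lower bound on $Z_G$ that it gives here is known \cite{Ruozzi}. For $\beta<\beta_c$, our coupling is that of Edwards and Sokal \cite{ES} combined with the coupling of flows and random clusters in \cite{GJ,ZMED,HPR}. The chain is a version of the polymer dynamics of \cite{CGGPSV} (see also \cite{FFG}), and proposing polymers by a subcritical exploration is in the spirit of \cite{BCP}.

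What we add is the subcritical representation of the ordered phase, and the observation that sparsity alone then controls the polymers. The polymers of \cite{HJP} are deviations from a ground state, which are rare near $\beta_c$ only if $q$ is large. Ours are deviations from the measure on the tree, and these are rare for every $q$.

\section{Preliminaries}\label{sec:prelim}
Fix $d,q$ and $\beta\neq\beta_c$. All constants may depend on them, and $n$ is sufficiently large. We write
\[m=dn/2,\qquad Q=q-1,\qquad w=\emm^\beta-1,\qquad B_{ij}=1+w\one\{i=j\},\qquad t_c=Q^{2/d}.\]
The three lemmas in this section are standard; for the last two see \cite{DMSS,GSVY}. Appendix~\ref{sec:app} gives short proofs of all three.

\subsection{The configuration model}
In the configuration model each vertex has $d$ half-edges, and these are paired uniformly at random. The outcome is simple with probability $\Omega(1)$, and is then distributed as $\mathbb{G}$ \cite{JLR}. So it suffices to prove whp statements in this model.

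\begin{lemma}\label{lem:sparse}
For every $\eta>0$ there is $\delta>0$ such that, whp, every set of $s\leq\delta n$ vertices of $\mathbb{G}$ spans at most $(1+\eta)s$ edges.
\end{lemma}

\subsection{Phases of the Potts model}
For a probability vector $\nu$ on $[q]$, set
\[\Lambda(\nu)=\sum_{i,j}B_{ij}(\nu_i\nu_j)^{1-1/d},\qquad \rho_\nu(i,j)=\frac{B_{ij}(\nu_i\nu_j)^{1-1/d}}{\Lambda(\nu)}.\]
The dominant phases are the maximisers of $\Lambda$. To describe them, let $t=1$ if $\beta<\beta_c$. If $\beta>\beta_c$, let $t$ be the largest real root of
\[P(x)=(x-1)(x^{d-1}+Q)-w(x^{d-1}-x).\]
Put $\alpha=(t^d,1,\dots,1)/(t^d+Q)$, and let $\cM$ be the set of vectors obtained by permuting the entries of $\alpha$.

\begin{lemma}\label{lem:max}
The set of maximisers of $\Lambda$ is $\cM$. If $\beta>\beta_c$, then $t>t_c$.
\end{lemma}

For a colouring $\sigma$, let $\rho^\sigma(i,j)$ be the fraction of the $dn$ oriented edges whose ends have colours $(i,j)$. Given $\theta>0$, let $S_\nu=\{\sigma:\|\rho^\sigma-\rho_\nu\|_1\leq\theta\}$.

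\begin{lemma}\label{lem:first}
For every $\theta>0$, whp over $\mathbb{G}$, the sum of $\emm^{\beta\mon(\sigma)}$ over all $\sigma\notin\bigcup_{\nu\in\cM}S_\nu$ is at most $\emm^{-\Omega(n)}\Lambda(\alpha)^m$.
\end{lemma}

\section{Sampling within the disordered and ordered phases}\label{sec:rep}
In the next two subsections, $G=(V,E)$ is any simple $d$-regular graph on $[n]$.

\subsection{Phases via subcritical percolation}
We split the colours into \emph{classes}. If $\beta<\beta_c$, the only class is $D=[q]$. If $\beta>\beta_c$, the classes are $\{1\}$ and $D=\{2,\dots,q\}$. Let $r=|D|$ and $a=\alpha(D)$. Define
\[K_0(i,j)=1,\qquad K_1(i,j)=\frac{\one\{i,j\text{ are in the same class}\}}{\alpha(\text{class of }i)},\qquad K_2(i,j)=\frac{\one\{i=j\}}{\alpha_i},\]
and let $K=p_0K_0+p_1K_1+p_2K_2$, where $p$ is the probability vector
\[(p_0,p_1,p_2)=\frac{(t^{d-1}+Q/t,\ \ Q-Q/t,\ \ w)}{t^{d-1}+Q+w}.\]

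\begin{lemma}\label{lem:sub}
We have $K(i,j)=B_{ij}(\alpha_i\alpha_j)^{-1/d}/\Lambda(\alpha)$ and $\lambda:=p_1+p_2<\frac1{d-1}$.
\end{lemma}
\begin{proof}
Both sides of the identity have mean $1$ under $\alpha\otimes\alpha$, so it suffices to show that they are proportional. This is clear if $\beta<\beta_c$. If $\beta>\beta_c$, then $\frac{t^{d-1}+Q+w}{t^d+Q}K(i,j)$ equals $1/t$ when exactly one of $i,j$ is $1$, and equals $B_{ij}$ when neither is. When $i=j=1$ it equals $1/t+(Q-Q/t+w)/t^d$, which is $(1+w)/t^2$ because $P(t)=0$. This proves the identity.

By the AM--GM inequality, for all $x>1$,
\[J(x):=\frac{x^{d/2-1}}{1+x+\dots+x^{d-2}}<\frac1{d-1}.\]
If $\beta<\beta_c$, then $\lambda=w/(q+w)$. This increases with $\beta$, and its value at $\beta_c$ is $\frac{Q-Q/t_c}{Q^2/t_c-1}=J(t_c)$. If $\beta>\beta_c$, we eliminate $w$ using $P(t)=0$ and obtain
\[\lambda=J(t)\cdot\frac{t^{d/2-1}(t+Q)}{t^{d-1}+Q}.\]
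In the last fraction, the denominator minus the numerator is $(t^{d/2}-Q)(t^{d/2-1}-1)$. This is positive since $t>t_c$, so $\lambda<J(t)$.
\end{proof}

Since every vertex lies in $d$ edges, Lemma~\ref{lem:sub} gives
\begin{equation}\label{eq:gauge}
\prod_{v\in V}\alpha_{\sigma_v}\prod_{uv\in E}K(\sigma_u,\sigma_v)=\frac{\emm^{\beta\mon(\sigma)}}{\Lambda(\alpha)^m}.
\end{equation}

\subsection{The loop representation}
Write $\langle\phi\rangle=\sum_i\alpha_i\phi(i)$ for $\phi:[q]\to\mathbb{C}$, and let $\zeta$ be a primitive $r$-th root of unity. Let $\Phi$ consist of the following $q$ functions, each with a \emph{level} $\lev(\phi)$:
\begin{itemize}
\item level $0$: the constant function $1$;
\item level $1$, present only if $\beta>\beta_c$: the function $\chi=(\one_D-a)/\sqrt{a(1-a)}$;
\item level $2$: the functions $\psi_k(j)=\one_D(j)\,\zeta^{kj}/\sqrt a$ for $1\leq k<r$.
\end{itemize}
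They form an orthonormal basis of $L^2(\alpha)$, and complex conjugation permutes each level. For $\ell=0,1,2$, the functions of level at most $\ell$ span, respectively, the constants, the functions constant on classes, and all functions. Since $K_\ell$ is the kernel of the orthogonal projection onto this span,
\begin{equation}\label{eq:proj}
K_\ell(i,j)=\sum_{\phi\in\Phi:\ \lev(\phi)\leq\ell}\phi(i)\overline{\phi(j)}.
\end{equation}

\begin{lemma}\label{lem:pos}
For all $\phi_1,\dots,\phi_k\in\Phi$, we have $\langle\phi_1\cdots\phi_k\rangle\geq0$.
\end{lemma}
\begin{proof}
If some factor has level $2$, then the product vanishes outside $D$, and on $D$ it is a positive multiple of a character of $\mathbb{Z}_r$. As $\alpha$ is constant on $D$, the mean is nonnegative. Otherwise the product is $1$ or $\chi^s$ with $s\geq1$. The mean of $\chi^s$ is a positive multiple of $(1-a)^{s-1}-(-a)^{s-1}$. This is nonnegative, because $t>t_c$ gives $a=Q/(t^d+Q)<1/q$.
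\end{proof}

A \emph{labelling} $A$ assigns a function $A_{uv}\in\Phi$ to each oriented edge, subject to $A_{vu}=\overline{A_{uv}}$. An edge is \emph{active} if its label is not $1$, and $|A|$ denotes the number of active edges. Define the nonnegative weights
\[g(A)=\prod_{u\in V}\Big\langle\prod_{v\sim u}A_{uv}\Big\rangle,\qquad W(A)=g(A)\prod_{e\in E}\ \sum_{\ell\geq\lev(A_e)}p_\ell.\]
In the last product, an inactive edge contributes $1$ and an active edge at most $\lambda$.

\begin{lemma}\label{lem:coupling}
We have $Z_G\geq\Lambda(\alpha)^m$. Moreover, there is a random triple $(A,\omega,\sigma)$ with $\omega\in\{0,1,2\}^E$ such that $A$ and $\sigma$ are independent given $\omega$, and the following hold.
\begin{enumerate}[(i)]
\item The colouring $\sigma$ has law $\mu_G$. Given $\sigma$, the $\omega_e$ are independent, and $\omega_{uv}=0$ with probability $p_0/K(\sigma_u,\sigma_v)$.
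\item The labelling $A$ has law proportional to $W$. Given $A$, the $\omega_e$ are independent, and $\omega_e$ has law $p$ conditioned to be at least $\lev(A_e)$.
\item Given $\omega$, the colouring $\sigma$ can be sampled in time $O(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\omega$. Expanding each edge by \eqref{eq:proj} and then summing over the colour of each vertex gives
\[f(\omega):=\sum_\sigma\prod_v\alpha_{\sigma_v}\prod_{uv}K_{\omega_{uv}}(\sigma_u,\sigma_v)=\sum_A g(A)\prod_e\one\{\lev(A_e)\leq\omega_e\}.\]
Choose $\omega$ with probability proportional to $f(\omega)\prod_ep_{\omega_e}$. Then choose $\sigma$ and $A$ independently, with probabilities proportional to their terms in the two sums. The pairs $(\sigma,\omega)$ and $(A,\omega)$ have weights
\[\prod_v\alpha_{\sigma_v}\prod_{uv}p_{\omega_{uv}}K_{\omega_{uv}}(\sigma_u,\sigma_v)\qquad\text{and}\qquad g(A)\prod_ep_{\omega_e}\one\{\lev(A_e)\leq\omega_e\},\]
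with the same total. Together with \eqref{eq:gauge}, this gives (i), (ii) and $Z_G/\Lambda(\alpha)^m=\sum_AW(A)$. The labelling with no active edges has weight $1$, so this sum is at least $1$.

For (iii), the components of $(V,\{e:\omega_e\geq1\})$ are coloured independently. Consider one with $s$ vertices, in which $e_\ell$ edges have $\omega_e=\ell$. Suppose that keeping only the edges with $\omega_e=2$ splits it into $k$ pieces. There are $r^k$ ways to give each piece a colour from $D$, each of weight $(a/r)^{s-e_2}a^{-e_1}$. If $\beta>\beta_c$, there is also the all-$1$ colouring, of weight $(1-a)^{s-e_1-e_2}$. All other colourings have weight zero. So one biased coin and $k$ uniform colours suffice.
\end{proof}

\subsection{Mixing and truncation}
The \emph{support} of a labelling is the subgraph formed by its active edges. A \emph{polymer} is a labelling $\gamma$ with $W(\gamma)>0$ whose support is nonempty and connected. A labelling of positive weight is the same thing as a set of vertex-disjoint polymers, and its weight is the product of theirs.

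For a constant $\delta>0$, call $\gamma$ \emph{small} if $|\gamma|\leq\delta n$. In the coupling of Lemma~\ref{lem:coupling}, let $\cS$ be the event that all polymers of $A$ are small. The following two results are proved in Sections~\ref{sec:mixing} and~\ref{sec:trunc}.

\begin{theorem}\label{thm:mix}
For all sufficiently small $\delta>0$, whp over $\mathbb{G}$, there is a Markov chain whose law after $T$ steps is within TV-distance $m\,\emm^{-\Omega(T/n)}$ of the law of $A$ given $\cS$. With probability $1-\emm^{-\Omega(T)}$, these steps take total time $O(T)$.
\end{theorem}

\begin{theorem}\label{thm:trunc}
For all sufficiently small $\delta>0$, the following holds whp over $\mathbb{G}$. If $\sigma$ is drawn conditionally on $\cS$ and its colours are permuted uniformly at random, then the result is within TV-distance $\emm^{-\Omega(n)}$ of $\mu_{\mathbb{G}}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
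Run the chain for $T=\Theta(n\log\frac n\eps)$ steps, so that the resulting labelling $A$ has error at most $\eps/2$. If the $O(T)$ time bound is exceeded, stop and return any colouring. Otherwise, sample $\omega$ given $A$ and then $\sigma$ given $\omega$, which takes time $O(n)$ by Lemma~\ref{lem:coupling}. Return $\sigma$ with its colours permuted uniformly at random. By Theorems~\ref{thm:mix} and~\ref{thm:trunc}, the error is at most $\eps/2+\emm^{-\Omega(n)}$. This is at most $\eps$ if $c$ is small enough.
\end{proof}

\section{Proof for mixing of the polymer dynamics}\label{sec:mixing}
By orthonormality, the support of a polymer has no vertex of degree one. For the same reason, the two active labels leaving a vertex of degree two are conjugate, and that vertex contributes a factor $1$ to $g$. Every other vertex contributes at most a constant $M\geq1$.

We therefore propose polymers by a non-backtracking walk that keeps its label and rarely branches. Using Lemma~\ref{lem:sub}, fix $b>0$ with $y:=\lambda\emm^{3b}<\frac1{d-1}$, and put $\kappa=(1-(d-1)y)/(q^d+1)$. A \emph{pattern} at $u$ is one of the $q^d$ choices of labels for the oriented edges leaving $u$.

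\begin{mdframed}
\textsc{Grow}$(v)$. Start with a queue containing $v$. While the queue is nonempty, remove its first vertex $u$ and process it as follows.
\begin{enumerate}
\item If $u\neq v$, let $x$ be the vertex that queued $u$, and let $\phi=A_{xu}$. Call a pattern \emph{straight} if it puts $\overline\phi$ on $ux$, puts $\phi$ on one other edge, and puts $1$ on the rest. If $u=v$, no pattern is straight.
\item Choose each straight pattern with probability $y$ and each other pattern with probability $\kappa$. With the remaining probability, which is at least $\kappa$, fail.
\item Queue, in increasing order, the neighbours $u'$ with $A_{uu'}\neq1$ that have never been queued.
\end{enumerate}
Unprocessed vertices have the all-$1$ pattern. Return the result if it is a small polymer, and fail otherwise.
\end{mdframed}

Let $\pi_v(\gamma)$ be the probability that \textsc{Grow}$(v)$ returns $\gamma$. If $\gamma$ is small and contains $v$, exactly one run returns it. So $\pi_v(\gamma)$ is a product over the vertices of $\gamma$, with a factor $y$ for each vertex $u\neq v$ of degree two and a factor $\kappa$ for each of the others. Below, all sums over $\gamma$ range over small polymers.

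\begin{lemma}\label{lem:weights}
Let $\xi>0$. For all sufficiently small $\delta>0$, the following hold whp over $\mathbb{G}$.
\begin{enumerate}[(i)]
\item Every small polymer $\gamma$ containing a vertex $v$ satisfies $\kappa W(\gamma)\leq\emm^{-2b|\gamma|}\pi_v(\gamma)$.
\item Let $H$ be a connected subgraph of minimum degree at least two. Write $\gamma\sim H$ if the support of $\gamma$ shares a vertex with $H$ but is not equal to $H$. Then $\sum_{\gamma\sim H}W(\gamma)\emm^{b|\gamma|}\leq\xi|E(H)|$.
\item $\sum_\gamma W(\gamma)\emm^{b|\gamma|}\leq\xi m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a positive integer $L$ with $\emm^{-bL}+1/L\leq\kappa\xi$. Then choose $\eta\in(0,\frac1{4L})$ with $(M/\kappa)^{2\eta}\leq\emm^b$, and assume the conclusion of Lemma~\ref{lem:sparse}.

(i) Suppose that $\gamma$ has $s$ vertices, of which $j$ have degree at least three. It has no leaves, so $s\leq|\gamma|\leq\delta n$ and $j\leq2(|\gamma|-s)\leq2\eta|\gamma|$. We have $W(\gamma)\leq\lambda^{|\gamma|}M^j$ and $\pi_v(\gamma)\geq y^{|\gamma|}\kappa^{j+1}$. Hence
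\[\kappa W(\gamma)/\pi_v(\gamma)\leq\emm^{-3b|\gamma|}(M/\kappa)^j\leq\emm^{-2b|\gamma|}.\]

(ii) Let $k=|E(H)|$. Summing (i) over the polymers that contain a given vertex $v$ yields
\begin{equation}\label{eq:vertex}
\sum_{\gamma\ni v}W(\gamma)\emm^{2b|\gamma|}\leq1/\kappa.
\end{equation}
Since $H$ has at most $k$ vertices, the polymers with $|\gamma|\geq L$ contribute at most $k\emm^{-bL}/\kappa$.

Call a cycle \emph{short} if it has fewer than $L$ edges. As $\eta<\frac1{4L}$, no subgraph on at most $4L$ vertices has more edges than vertices. So distinct short cycles are at distance more than $2L$, and a connected subgraph of minimum degree at least two with fewer than $L$ edges is a short cycle. In particular, the remaining polymers are supported on short cycles. By \eqref{eq:vertex}, each such cycle contributes at most $1/\kappa$.

It now suffices to show that $H$ meets at most $k/L$ short cycles other than itself. If $k<L$, then $H$ is a short cycle and meets no other. If $k\geq L$, pick a vertex of $H$ on each short cycle that it meets, and extend this vertex to a connected subgraph of $H$ with $L$ edges. These subgraphs are disjoint, so there are at most $k/L$ of them.

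(iii) Sum (ii) over the components $H$ of $\mathbb{G}$. No component is the support of a small polymer, because its ratio of edges to vertices is $d/2>1+\eta$.
\end{proof}

The \emph{root} of a polymer, or of its support, is its least vertex. The states of the \emph{polymer dynamics} are the sets of vertex-disjoint small polymers. The chain starts from the empty set. In each step it picks a uniform vertex $v$ and makes one of two moves, each with probability $\frac12$.
\begin{enumerate}
\item With probability $\kappa$, remove the polymer with root $v$, if there is one.
\item Run \textsc{Grow}$(v)$. If it returns a polymer $\gamma$ with root $v$, \emph{propose} $\gamma$ with probability $\kappa W(\gamma)/\pi_v(\gamma)$. Add a proposed polymer if it is vertex-disjoint from all current ones.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Apply Lemma~\ref{lem:weights} with $\xi=b/2$. By part (i), the chain is well defined. Let $h=\kappa/(2n)$. In one step, each current polymer is removed with probability $h$, and each small polymer $\gamma$ is proposed with probability $hW(\gamma)$. So the chain is reversible for the law of $A$ given $\cS$.

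Run a copy $X$ from the empty set and a stationary copy $Y$, using the same random choices. Let $\cH$ be the set of supports of the polymers in $X\triangle Y$, and let $\Delta=\sum_{H\in\cH}|E(H)|$. A removal at $v$ deletes every member of $\cH$ with root $v$ and creates none. A proposal $\gamma$ enlarges $\cH$ only if its support is not yet in $\cH$ and it is added in exactly one copy. In that case it is blocked in the other copy by a polymer of $X\triangle Y$, so $\gamma\sim H$ for some $H\in\cH$. By Lemma~\ref{lem:weights}(ii) and $|\gamma|\leq\emm^{b|\gamma|}/b$, the expected change in $\Delta$ is at most
\[-h\Delta+h\sum_{H\in\cH}\sum_{\gamma\sim H}W(\gamma)|\gamma|\leq-h\Delta/2.\]
Initially $\Delta\leq m$. After $T$ steps we therefore have $\Pr[X\neq Y]\leq\Ex[\Delta]\leq m\,\emm^{-hT/2}$.

For the running time, store at each vertex the polymer that covers it, and charge the removal of a polymer to its insertion. A step then costs a constant, plus a constant for each vertex processed by \textsc{Grow}. Each processed vertex causes failure with probability at least $\kappa$. So the total cost is dominated by a constant times a sum of $T$ independent geometric variables, and a Chernoff bound finishes the proof.
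\end{proof}

\section{Proof for truncation to small polymers}\label{sec:trunc}
It remains to show that $\cS$ selects the phase $\alpha$. The reason is that the edge statistics of $\sigma$ essentially determine $|A|$.

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
For a matrix $\rho$, let $U(\rho)=1-\sum_{i,j}\rho(i,j)/K(i,j)$. For $\nu\in\cM$ we have $\Lambda(\nu)=\Lambda(\alpha)$, so Lemma~\ref{lem:sub} gives
\[U(\rho_\nu)=1-\Big(\sum_i\nu_i^{1-1/d}\alpha_i^{1/d}\Big)^2.\]
This is zero if $\nu=\alpha$, and positive otherwise by H\"older's inequality. Fix $\tau>0$ such that $U(\rho_\nu)\geq2\tau$ for all $\nu\in\cM\setminus\{\alpha\}$. Let $\delta\leq\tau$ be small enough for Lemma~\ref{lem:weights} with $\xi=b\tau/2$. The empty set of polymers has weight $1$, so Markov's inequality and Lemma~\ref{lem:weights}(iii) give
\begin{equation}\label{eq:tail}
\Pr\big[|A|\geq\tau m\mid\cS\big]\leq\emm^{-b\tau m}\prod_\gamma\big(1+W(\gamma)\emm^{b|\gamma|}\big)\leq\emm^{-b\tau m/2}.
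\end{equation}

Choose $\theta>0$ so small that the sets $S_\nu$, $\nu\in\cM$, are disjoint and $|U(\rho^\sigma)-U(\rho_\nu)|\leq\delta/d$ for $\sigma\in S_\nu$. By Lemma~\ref{lem:first} and the bound $Z_{\mathbb{G}}\geq\Lambda(\alpha)^m$, whp their union has $\mu_{\mathbb{G}}$-measure $1-\emm^{-\Omega(n)}$.

Let $N$ be the number of edges with $\omega_e=0$. By Lemma~\ref{lem:coupling}, $N$ is a sum of $m$ independent indicators, whether we condition on $A$ or on $\sigma$. Its conditional means are
\[\Ex[N\mid A]=p_0\big(m-|A|\big),\qquad\Ex[N\mid\sigma]=p_0\big(m-mU(\rho^\sigma)\big).\]
By Hoeffding's inequality, $N$ is within $p_0\delta n/4$ of both with probability $1-\emm^{-\Omega(n)}$. Hence, with probability $1-\emm^{-\Omega(n)}$, there is $\nu\in\cM$ such that
\[\sigma\in S_\nu\qquad\text{and}\qquad\big||A|-mU(\rho_\nu)\big|\leq\delta n/2+m\delta/d=\delta n.\]
If $\nu=\alpha$, then $|A|\leq\delta n$, so $\cS$ holds. If $\nu\neq\alpha$, then $|A|\geq2\tau m-\delta n\geq\tau m$. By \eqref{eq:tail}, this occurs together with $\cS$ with probability $\emm^{-\Omega(n)}$. So the symmetric difference of the events $\cS$ and $\{\sigma\in S_\alpha\}$ has probability $\emm^{-\Omega(n)}$.

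By symmetry the sets $S_\nu$ have equal measure, so $\mu_{\mathbb{G}}(S_\alpha)\geq1/(2q)$. The law of $\sigma$ given $\cS$ is therefore within $\emm^{-\Omega(n)}$ of $\mu_{\mathbb{G}}(\cdot\mid S_\alpha)$. A uniform permutation of the colours turns the latter into $\mu_{\mathbb{G}}(\cdot\mid\bigcup_{\nu\in\cM}S_\nu)$, which is within $\emm^{-\Omega(n)}$ of $\mu_{\mathbb{G}}$.
\end{proof}

\appendix
\section{Remaining Proofs for Section~\ref{sec:prelim}}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $k=\lfloor(1+\eta)s\rfloor+1$. If a set of $s$ vertices spans at least $k$ edges, then some $k$ of its half-edges are paired with $k$ others of its half-edges. There are at most $2^{ds}$ choices for the former. Exposing their partners one at a time shows that each choice succeeds with probability at most $(s/n)^k$. So the lemma fails with probability at most
\[\sum_{1\leq s\leq\delta n}\binom ns2^{ds}(s/n)^{(1+\eta)s}\leq\sum_{1\leq s\leq\delta n}\big(\emm2^d(s/n)^\eta\big)^s.\]
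If $\emm2^d\delta^\eta\leq\frac12$, this tends to zero by dominated convergence.
\end{proof}

The symmetry at $\beta_c$ in the next proof is that of the rank-two approximation in \cite{BBC}.

\begin{proof}[Proof of Lemma~\ref{lem:max}]
For now, allow any $\beta>0$. A maximiser $\nu$ has no zero entry, since moving a small mass $x$ to such an entry gains order $x^{1-1/d}$ and loses $O(x)$. With $R_i=\nu_i^{1-1/d}$, we are maximising $(\sum_iR_i)^2+w\sum_iR_i^2$ subject to $\sum_iR_i^{d/(d-1)}=1$. By the Lagrange conditions, for some $C>0$ every $R_i$ is a zero of the strictly convex function
\[h(x)=\textstyle\sum_jR_j+wx-Cx^{1/(d-1)}.\]
So the $R_i$ take at most two values. If they take two, then $h'>0$ at the larger. The second-order condition says that $(\sum_iz_i)^2+\sum_ih'(R_i)z_i^2\leq0$ for every vector $z$ tangent to the constraint. If two coordinates took the larger value, the difference of their unit vectors would violate this. Thus, up to permutation, $\nu=\nu(x):=(x^d,1,\dots,1)/(x^d+Q)$ for some $x\geq1$. For $x>0$, let
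\[F(x):=\Lambda(\nu(x))=\frac{(1+w)x^{2d-2}+2Qx^{d-1}+Q(Q+w)}{(x^d+Q)^{2-2/d}}.\]
Differentiating shows that $F'(x)$ is a negative multiple of $P(x)=x^d-(1+w)x^{d-1}+(Q+w)x-Q$. By Descartes' rule, $P$ has at most three positive roots, counted with multiplicity. One of them is $1$.

Let $w_c=\emm^{\beta_c}-1$, so that $Q+w_c=(1+w_c)Q^{1-2/d}$. At $\beta=\beta_c$ we then have
\[F(Q^{1/d}z)=\frac{(1+w_c)(z^{d-1}+z^{1-d})+2Q^{1/d}}{(z^{d/2}+z^{-d/2})^{2-2/d}},\]
and hence $F(x)=F(t_c/x)$. So the positive roots of $P$ are $1,\sqrt{t_c},t_c$, all simple, and both $\nu(1)$ and $\nu(t_c)$ maximise $\Lambda$.

Changing $w_c$ to $w$ adds $(w-w_c)\sum_i\nu_i^{2-2/d}$ to $\Lambda(\nu)$. By strict convexity, this sum is smallest only at the uniform vector $\nu(1)$. So $\nu(1)$ is the unique maximiser if $\beta<\beta_c$, and it is beaten by $\nu(t_c)$ if $\beta>\beta_c$. In the latter case a maximiser has $x>1$, and $P$ changes from negative to positive at $x$. Since $P$ is eventually positive and has at most two roots above $1$, counted with multiplicity, $x$ is its largest root $t$. Finally, $P(t_c)=-(w-w_c)(t_c^{d-1}-t_c)<0$, so $t>t_c$.
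\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Let $\rho$ be one of the $n^{O(1)}$ possible values of $\rho^\sigma$, and let $\nu$ be its marginal. Write $\mathrm{H}$ for entropy. In the configuration model, the expected number of colourings with $\rho^\sigma=\rho$ is
\[\frac{n!}{\prod_i(n\nu_i)!}\cdot\frac{\prod_i(dn\nu_i)!}{(dn-1)!!\,\prod_{i<j}(dn\rho_{ij})!\,\prod_i2^{m\rho_{ii}}(m\rho_{ii})!}=n^{O(1)}\emm^{m\mathrm{H}(\rho)-(d-1)n\mathrm{H}(\nu)},\]
by Stirling's formula. Each of them has $\mon(\sigma)=m\sum_i\rho_{ii}$. So their expected total weight is $n^{O(1)}\emm^{m\Psi(\rho)}$, where
\[\Psi(\rho)=\mathrm{H}(\rho)-2\big(1-\tfrac1d\big)\mathrm{H}(\nu)+\beta\sum_i\rho_{ii}=\ln\Lambda(\nu)-\sum_{i,j}\rho_{ij}\ln\frac{\rho_{ij}}{\rho_\nu(i,j)}.\]
The last sum is a relative entropy. By Lemma~\ref{lem:max}, we therefore have $\Psi(\rho)\leq\ln\Lambda(\alpha)$, with equality only if $\nu\in\cM$ and $\rho=\rho_\nu$. Since $\Psi$ is continuous, it is at most $\ln\Lambda(\alpha)-\Omega(1)$ on the compact set of symmetric probability matrices at distance at least $\theta$ from all these points. The lemma follows by summing over $\rho$ and applying Markov's inequality.
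\end{proof}

\end{document}
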